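# Time-optimal determination of a Riemannian manifold via boundary electromagnetic measurements in absorbing and dispersive media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a smooth compact oriented Riemannian 3-manifold with boundary $\Gamma$. Electromagnetic waves in an absorbing and dispersive medium filling $\Omega$ obey
$$
\begin{aligned}
&(\alpha^{-1}e_t,\ \alpha h_t,\ p_t)=({\rm curl}\,h,\ -{\rm curl}\,e,\ 0)-\mathsf B(e,h,p),\\
&(e,h,p)|_{t=0}=0,\qquad e_\theta=f\ \text{ on }\Gamma\times[0,2T],
\end{aligned}
$$
where $\alpha$ is the impedance, $p$ collects the internal variables of the medium, and $\mathsf B$ is a smooth matrix field. The response operator is $R^{2T}:f\mapsto-\nu\wedge h|_{\Gamma\times[0,2T]}$.

For $\alpha=1$, $\mathsf B=0$, Belishev and Demchenko (2011) proved that $R^{2T}$ determines the layer $\Omega^T=\{{\rm dist}(\cdot,\Gamma)<T\}$ up to isometry.

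We prove this for *arbitrary unknown* $\alpha$ and $\mathsf B$, for every $T>0$, and with no condition on geodesics. In particular, the conductivity and dispersion may be fully anisotropic. An example shows that they are themselves not determined, although the geometry is.

## 0. Introduction

### 0.1 Maxwell system

Let $(\Omega,g)$ be a smooth compact connected oriented Riemannian 3-manifold with boundary $\Gamma\ne\emptyset$. A state $u=(e,h,p)$ consists of two vector fields and a finite collection $p$ of functions. Put
$$\mathsf E={\rm diag}(\alpha^{-1},\alpha,1),\qquad \mathcal Mu=({\rm curl}\,h,-{\rm curl}\,e,0),$$
where $\alpha>0$ is smooth. Let $\mathsf B(x)$ be any smooth field of endomorphisms acting on states. We study the system
$$Lu:=\mathsf Eu_t-\mathcal Mu+\mathsf Bu=0,\qquad u|_{t=0}=0,\qquad e_\theta=f. \tag{0.1}$$
Here $e_\theta$ is the tangential part of $e$ on $\Gamma$. The *control* $f$ is smooth and vanishes near $t=0$. With $u^f$ the solution and $\nu$ the outward normal, the *response operator* is
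$$R^{2T}f=-\nu\wedge h^f|_{\Gamma\times[0,2T]}.$$

No symmetry or sign is required of $\mathsf B$. So (0.1) covers tensor electric and magnetic conductivities, the Hall effect, and anisotropic Debye, Drude and Lorentz media.

Wave fronts move with unit speed in the metric $g$. Hence $R^{2T}$ depends only on the medium in $\Omega^T=\{x\in\Omega:{\rm dist}(x,\Gamma)<T\}$, and no larger part can be found from it.

### 0.2 Main result

As in [2], the oriented Riemannian surface $\Gamma$ is regarded as known.

**Theorem 1.** *Let $T>0$. If two systems (0.1) with common boundary $\Gamma$ satisfy $R_1^{2T}=R_2^{2T}$, then there is an isometry $(\Omega_1^T,g_1)\to(\Omega_2^T,g_2)$ fixing $\Gamma$. The impedances, the matrices $\mathsf B_j$ and the numbers of internal variables are arbitrary and need not agree.*

In this class the conclusion cannot be extended to the material parameters.

**Theorem 2.** *On the flat slab $\mathbb T^2\times[0,1]$ there are two strictly dissipative systems (0.1) with $\alpha=1$ and the same $R^{2T}$ for all $T$. One has scalar conductivity and no dispersion. The other has non-scalar conductivity and is dispersive.*

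### 0.3 Comments

- The case $\alpha=1$, $\mathsf B=0$ is due to Belishev, Isakov, Pestov and Sharafutdinov [1] for small $T$, and to Belishev and Demchenko [2] for all $T$. Kurylev, Lassas and Somersalo [9] allow any $\alpha$, with $\mathsf B=0$. They recover $(\Omega,g,\alpha)$ from a part of the boundary once the waves fill $\Omega$. These works compute inner products of waves from the data, using conservation of energy.
- For scalar damped waves, Kurylev and Lassas [8] impose a geometric control condition. Maxwell's equations with conductivity are treated at a fixed frequency in [10] for isotropic media, and in [7] for conformal tensors on admissible manifolds. The effective permittivity and permeability of (0.1) at a fixed frequency are in general not proportional.
- We continue a *mixed kernel*, which solves the equation of one medium in $x$ and that of the other in $y$. This idea comes from the solution of the smooth anisotropic Calderón problem [11] and its development in [3]. No theorem of these papers is used. Gaussian smoothing in time combined with Carleman estimates follows Tataru [15]. Lemma 9 is modelled on an argument from thermoacoustic tomography [14]. Theorem 2 uses the frequency-dependent coordinates of perfectly matched layers [4].
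- Unlike [2], we prove uniqueness and give no reconstruction procedure.

The plan is as follows. The mixed kernel may a priori grow exponentially with frequency. Its growth rate obeys a maximum principle (Section 2), whose consequences are derived in Section 1. In Section 3 we show that the rate is zero. The kernel then concentrates on the graph of an isometry.

## 1. Geometry

### 1.1 Eikonal

Extend $\Omega$ and the coefficients smoothly to a closed oriented manifold $M$, with distance $d$ and balls $B(q,r)$. Let $\tau$ be the signed distance to $\Gamma$, positive in $\Omega$. Fix $\eta>0$ much smaller than the injectivity radii of $M$ and of the normal exponential map of $\Gamma$.

For $y\in\Omega$, a shortest geodesic to $\Gamma$, prolonged outside $\Omega$, is called a *normal ray*. If $q$ is its point at distance $r\le\eta$ from $y$, then
$$\tau\le\tau(q)+d(\cdot,q),\quad\text{with equality at }y. \tag{1.1}$$
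In particular, $B(q,r)\subset\{\tau<\tau(y)\}$.

**Convention** (Calabi's trick). When a function increasing in $\tau$ is used as an upper test function at $y$, we replace $\tau$ by the majorant (1.1) with $r=\eta$. So we may compute as if $\tau$ were smooth, $|\nabla\tau|=1$ and $\nabla^2\tau\le kg/3$, with a fixed $k>0$.

### 1.2 Subsolutions

Let $\mathcal X$ be a product of at most two Riemannian manifolds. Write $w=(x,t,s)\in\mathcal X\times\mathbb R\times(0,\infty)$. For a real $C^2$ function $\Psi$ and a complex vector $H$, put $\Psi''[H]=\nabla^2\Psi(H,\bar H)$.

A *characteristic* of $\Psi$ at $w$ is a complex covector $((\zeta_i),\lambda,\sigma)$ with real part $d\Psi(w)$ such that
$$\zeta_i\cdot\zeta_i=\lambda^2\ \text{ for each factor},\qquad \sigma=\lambda^2/2.$$
The dot product is bilinear. Thus
$$({\rm Im}\,\lambda)^2=\Psi_t^2-2\Psi_s,\qquad |{\rm Im}\,\zeta_i|^2=|\nabla_i\Psi|^2-2\Psi_s. \tag{1.2}$$
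A characteristic defines the vectors $H_0=\partial_s-\lambda\partial_t$ and $H_i=\zeta_i\cdot\nabla_i-\lambda\partial_t$.

Let $\Theta,\Theta_0$ be upper semicontinuous, with values in $[-\infty,\infty)$. We call $\Theta$ a *subsolution above the floor* $\Theta_0$ if the following holds. Whenever $\Theta-\Psi$ has a local maximum at a point where $\Theta>\Theta_0$, there is a characteristic at that point for which $\Psi''\ge0$ on the complex span of $H_0$ and the $H_i$. A function $\Phi(x,t)$ is a subsolution above $\Phi_0$ if $\Phi/s$ is one above $\Phi_0/s$.

By (1.2), the condition on $(d\Psi,\nabla^2\Psi)$ is closed. Hence the usual arguments for viscosity subsolutions [6, §§4, 6] show that the property survives these operations, applied also to the floors:

- taking the upper semicontinuous envelope of a supremum that is locally bounded above;
- taking *upper limits* $\limsup_{j\to\infty,\,w'\to w}\Theta_j(w')$, also when the metrics converge smoothly;
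- freezing a factor of $\mathcal X$.

It also survives the scalings $m\Theta(x,t,ms)$ and $r^{-2}\Phi(rx,rt)$, the metric being dilated in the latter. A floor can always be replaced by $\min(\Theta_0,\Theta)$.

### 1.3 Continuation

**Lemma 1.** *Let $\Phi$ be a subsolution and fix $x$. Suppose that for $|t-t_0|<l$ we have $\Phi(x,t)<0$ and the floor is at most $-\frac12(l-|t-t_0|)^2$. Then $\Phi(x,t_0)\le-l^2/2$.*

**Proof.** Put $\omega=l'-\sqrt{(t-t_0)^2+\varepsilon^2}$, with $l'<l$. Suppose that $\sqrt{-2\Phi}-\omega$ has a negative minimum $-c$ on $\{\omega\ge0\}$. Then $\Psi=-(\omega-c)^2/2s$ touches $\Phi/s$ from above, at a point above the floor. There $\Psi_t^2-2\Psi_s<0$, contrary to (1.2). Now let $\varepsilon\to0$, $l'\to l$. $\square$

In the rest of this subsection $\mathcal X$ has one factor. Let $\psi(x,t)$ vanish at $w_0$, with $|\nabla\psi|>|\psi_t|$ there. Put
$$\phi=\psi-\Lambda\psi^2+|w-w_0|^2.$$
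Given $C$, take $\Lambda$ large. Then near $w_0$, for every $\mu>0$,
$$\phi''[H_1]<0\quad\text{if }\ {\rm Re}(\zeta,\lambda)=\mu\,d_{x,t}\phi,\quad \zeta\cdot\zeta=\lambda^2,\quad |{\rm Im}\,\lambda|\le C\mu. \tag{1.3}$$
Indeed, $|H_1|=O(\mu)$, whereas ${\rm Re}\,H_1\psi$ is close to $\mu(|\nabla\psi|^2-\psi_t^2)$.

**Lemma 2.** *Let $c:[0,l]\to\mathcal X$ be a unit speed geodesic segment, $l'>l$, and*
$$\Delta=\{(c(r),t):0\le r\le l,\ |t-t_0|\le l'-r\}.$$
*Near $\Delta$, let $\Phi\le0$ be a subsolution above a negative floor. If $\Phi<0$ on the base $r=0$, then $\Phi(c(l),t_0)<0$.*

**Proof.** Suppose not. In Fermi coordinates $(r,z)$ along $c$, minimize
$$\psi=(1+\varepsilon)r+\sqrt{(t-t_0)^2+\varepsilon^2}+\Lambda'|z|^2$$
over $\{\Phi=0,\ r\ge0\}$. Take $\varepsilon$ small and then $\Lambda'$ large. The minimum is attained near $\Delta$, at a point with $r>0$ and $|\nabla\psi|>1>|\psi_t|$. Subtract the minimum value from $\psi$ and form $\phi$ at this point, omitting the term in $s$.

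On a small sphere about the point, $\phi>0$ wherever $\Phi=0$. So for small $\mu>0$ the function $\Phi-\mu\phi$ has a maximum $c_0\ge0$ inside the sphere, above the floor. Test there with $\Psi=(\mu\phi+c_0)/s$ at $s=1$. Since $\Psi_s=-\Phi\ge0$, we have $|{\rm Im}\,\lambda|\le\mu|\phi_t|$. This contradicts (1.3). $\square$

**Lemma 3.** *Let $w_0=(x_0,t_0,s_0)$, where $x_0\in\partial B(q,r)$ and this sphere is smooth. For every sufficiently small closed ball $O$ about $w_0$ there is $C$ such that the following holds for all small $\delta>0$ and all $\mu_1\ge\mu_0+1$. If $\Theta\le\mu_1$ is a subsolution above $\mu_0$ in $O$, and $\Theta\le\mu_0$ where $d(x,q)\le r-\delta$, then*
$$\Theta(w)\le\mu_0+C\delta(\mu_1-\mu_0)\qquad\text{for }|w-w_0|\le\delta.$$

**Proof.** Take $\psi=d(\cdot,q)-r$, and let $r_0$ be the radius of $O$. Put $\mu=(\mu_1-\mu_0)/r_0^2\ge1$ and $\Psi=\mu_0+\mu(\phi+2\delta)$. On $O\cap\{\psi\ge-\delta\}$ we have $\Psi\ge\mu_0$, and on the boundary of this set $\Psi\ge\Theta$. By (1.2), $|{\rm Im}\,\lambda|\le2\mu$. So (1.3) excludes a positive maximum of $\Theta-\Psi$. $\square$

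**Corollary 1.** *Let $\Phi$ be a subsolution on an open part of $M\times\mathbb R$, and let $y_0\in\partial B(q,r)$, $r\le\eta$.*

(a) *An upper semicontinuous bound that holds for the floor, and for $\Phi$ over $B(q,r)$, holds for $\Phi$ at $(y_0,t_0)$.*

(b) *If this bound is $-\infty$, then $\Phi=-\infty$ near $(y_0,t_0)$.*

(c) *For each $C_0$ there is $\delta_0\in(0,1/10)$, independent of $q,r,y_0$, with the following property. In the cylinder $B(y_0,r/4)\times\{|t-t_0|<r/4\}$, let $\Phi\le C_0r^2$ and let the floor be at most $-r^2/8$. Let $\Phi\le-r^2/8$ in its part $d(\cdot,q)\le(1-\delta_0)r$. Then $\Phi(y,t_0)<0$ for $d(y,y_0)\le\delta_0r$.*

**Proof.** Apply Lemma 3 to $\Phi/s$. For (a) let $\delta\to0$. For (b) fix $\delta<1/C$ and let $\mu_0\to-\infty$. For (c) first dilate by $1/r$; the constants are uniform for the dilated metrics. $\square$

### 1.4 Positive part

For a subsolution $\Phi$ above the floor $0$, put $\varrho=\sqrt{2\max(\Phi,0)}$.

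**Lemma 4.** *Let $\varrho-\psi$ have a local maximum at a point where $\varrho>0$. Then $\psi''\ge0$ there on the span of the vectors*
$$H^i=\zeta_i\cdot\nabla_i-\lambda\,\frac{1+\zeta_i\cdot\nabla_i\psi}{1+\lambda\psi_t}\,\partial_t, \tag{1.4}$$
*for some $\lambda=\psi_t\pm i\sqrt{1+\psi_t^2}$ and $\zeta_i$ with ${\rm Re}\,\zeta_i=\nabla_i\psi$, $\zeta_i\cdot\zeta_i=\lambda^2$.*

**Proof.** Add a constant so that $\psi=\varrho$ at the point, and test with $\Psi=\psi^2/2s$ at $s=1$. After division by $\psi$, the components $\zeta_i,\lambda$ of a characteristic are as stated. Also
$$\nabla^2\Psi=(d\psi-\psi\,ds)^2+\psi\nabla^2\psi.$$
Add to $H_i/\psi$ the multiple of $H_0$ that makes $d\psi-\psi\,ds$ vanish on the sum. The $(x,t)$-part of this sum is (1.4). $\square$

Consider one factor, and write $H=H^1$, $v=|\nabla\psi|$. We have $|{\rm Im}\,\zeta|^2=1+v^2$ and $\zeta\cdot\nabla\psi=v^2+i\psi_t{\rm Im}\,\lambda$. It follows that $|\psi_t|\le v$ and
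$$H\psi=\frac{v^2-\psi_t^2}{1+\lambda\psi_t},\qquad {\rm Re}(H\psi\,\overline{Ht})=-\frac{(v^2-\psi_t^2)^2\psi_t}{|1+\lambda\psi_t|^2}.$$
For $\psi=\psi(\tau,t)$ increasing in $\tau$, we therefore have
$$
\begin{gathered}
1\le|Ht|^2\le(1+2v^2)(1+v^2)^2,\qquad |H\tau|\ge v,\qquad \tau''[H]\le k(1+2v^2)/3,\\
|H\psi|\le v^2,\qquad |{\rm Re}(H\psi\,\overline{Ht})|\le v^4|\psi_t|.
\end{gathered}\tag{1.5}
$$

In the next two lemmas $b=\tau-l$, where $l\ge0$ is fixed.

**Lemma 5.** *Let $\Phi\le C_0$ be a subsolution above $0$ near $\{b\le\delta\}\times\mathbb R$, where $\delta<1/4k$. If $\Phi\le0$ for $b\le0$, then $\varrho\le\Lambda b$ for $0\le b\le\delta$, with $\Lambda=\Lambda(C_0,\delta)$.*

**Proof.** Take $\psi=\Lambda(b-b^2/4\delta)+\varepsilon t^2$, with $\Lambda\ge2$ so large that $\psi\ge\varrho$ at $b=\delta$. Here $1\le v\le\Lambda$. For small $\varepsilon$, (1.5) gives
$$\psi''[H]\le-\Lambda v^2/2\delta+\Lambda kv^2+C_\Lambda\varepsilon<0.$$
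Hence $\varrho\le\psi$. Let $\varepsilon\to0$. $\square$

### 1.5 Gain at the tip of a cone

**Lemma 6.** *There are $\theta\in(0,1)$ and $C_*,\ell_*>0$ such that the following holds for $0<\ell,\rho\le\ell_*$. Let $\Phi$ be a subsolution above $\Phi_0=-\frac12(\ell-|t|)_+^2$ near $\{b\le\ell+C_*\rho\}\times\mathbb R$. Suppose that $\varrho\le\rho$ on this set and $\Phi\le\Phi_0$ for $b\le0$. Then*
$$\varrho(y,0)\le\theta\rho\qquad\text{for }b(y)\le\ell.$$

**Proof.** Put $X=\ell-b$. Let $r\in[0,\ell]$ be the least number such that $\Phi(\cdot,0)<0$ on $\{X>r\}$. The constants $A$ (large), $\varepsilon$ (small), $\Lambda$ (large) and $\ell_*$ (small) are chosen in this order. Put
$$\kappa=2\sqrt{k\ell}\le\varepsilon,\qquad W(t)=\sqrt{A\rho(|t|+A\rho)}.$$

**Step 1.** We show that
$$
\begin{aligned}
\varrho&=0&&\text{for }X\ge r+\kappa|t|+2W,\\
\varrho&\le(1-\varepsilon)\rho&&\text{for }X\ge r+\kappa|t|+2\varepsilon W.
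\end{aligned}\tag{1.6}
$$
For $|t|\ge\kappa/k$ these sets lie in $\{b\le0\}$. By symmetry it suffices to consider $0\le t\le\kappa/k$. Put
$$Y=(X-r-\kappa t+kt^2/2)/W.$$
At both ends of the time interval, $\varrho=0$ on $\{Y>0\}$.

Fix a smooth convex nonincreasing function $f_0$ with $f_0(Y)=1-Y$ for $Y\le1/2$ and $f_0(Y)=0$ for $Y\ge3/2$. On $\varepsilon\le Y\le3$ use
$$\psi=\rho f(Y),\qquad f(Y)=f_0(Y-\varepsilon)-\mu Y,\qquad 0<\mu<1.$$
Then $v=\rho|f'|/W\le2\rho/W\le1$, $|\psi_t|\le2Yv$, and $f''\le CY$ with an absolute $C$. Differentiating twice gives
$$\psi''[H]=-v\big(X''[H]+(k+Y|W''|)|Ht|^2\big)-\frac{2W'}W{\rm Re}(H\psi\,\overline{Ht})+\rho f''|HY|^2.$$
Here $W'=A\rho/2W$, $|W''|=A^2\rho^2/4W^3$, and $|HY|\le v/W$. By (1.5),
$$\psi''[H]\le\frac{v\rho^2Y}{W^3}\Big(-\frac{A^2}4+4A+2C\Big)<0$$
for large $A$. Let $m_0=\max_{Y\ge3}\varrho$. By Lemma 4, $\varrho-\psi$ cannot exceed its boundary bound $m_0+3\mu\rho$. Letting $\mu\to0$, we get
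$$\varrho\le\rho f_0(Y-\varepsilon)+m_0\qquad\text{for }Y\ge\varepsilon.$$

Suppose that $m_0>0$, and put $Z=W(Y-2)$. On $\{Z\ge0\}$ we have $\varrho\le m_0$, with equality at a point where $Z>0$. So for small $\mu>0$ the maximum of $\varrho+\mu Z$ on this set is attained at an interior point with $\varrho>0$. But
$$Z''[H]=X''[H]+(k+2|W''|)|Ht|^2>0,$$
contrary to Lemma 4. Hence $m_0=0$, and (1.6) follows.

**Step 2.** We show that $r\le C_1\rho$, with $C_1$ independent of $\varepsilon$ and $\Lambda$. Take $\delta_0$ from Corollary 1(c) for $C_0=1$.

If $\kappa$ and $\rho/r$ are small enough, (1.6) gives $\Phi\le0$ on
$$\{(1+\delta_0/2)r<X\le\ell,\ |t|<X\}.$$
Lemma 2, applied along normal rays, gives $\Phi<0$ there. Lemma 1 improves this to $\Phi\le-\frac12(X-|t|)^2$. Together with the hypothesis on $\{b\le0\}$, this lets us apply Corollary 1(c), with the ball from (1.1), at every point with $X=r$. We get $\Phi(\cdot,0)<0$ on $\{X\ge r\}$. This contradicts the minimality of $r$.

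**Step 3.** Put $C_*=3\varepsilon\sqrt{A\Lambda}$ and $\varsigma=C_*\rho$. Take $\Lambda$ large and $\kappa\Lambda\le1$. By Steps 1 and 2,
$$\varrho\le(1-\varepsilon)\rho\qquad\text{for }X\ge\varsigma,\ |t|\le\Lambda\rho.$$
So on the boundary of $\{|X|\le\varsigma,\ |t|\le\Lambda\rho\}$ we have $\varrho\le\psi$, where
$$\psi=\rho-\varepsilon\rho\Big(\frac{(2+X/\varsigma)^2-1}8-\frac{t^2}{\Lambda^2\rho^2}\Big).$$
Here $\varepsilon\rho/4\varsigma\le v\le1$, and (1.5) gives
$$\psi''[H]\le-\frac{\varepsilon^3\rho^3}{64\varsigma^4}+\frac{24\varepsilon}{\Lambda^2\rho}+k=\frac1{\Lambda^2\rho}\Big(24\varepsilon-\frac1{5184\,\varepsilon A^2}\Big)+k.$$
This is negative if $\varepsilon$, and then $\ell_*$, is small. Thus $\varrho\le\psi$, and the lemma holds with $\theta=1-3\varepsilon/8$. $\square$

## 2. Dynamics

### 2.1 Waves and Green kernel

Put $L'=\mathsf E\partial_t+\mathcal M+\mathsf B^{\top}$. Time reversal turns it, up to sign, into an operator of the form $L$. The first fact below is standard for symmetric hyperbolic systems whose boundary is characteristic of constant multiplicity [12, 13].

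**Proposition 1.** *With the condition $e_\theta=0$, each of $L,L'$ defines a strongly continuous group in $L_2(\Omega)$, with propagation speed at most $1$. Let the right-hand side $\varphi$ be smooth up to the boundary and compactly supported in time. Then the forward and backward solutions are smooth up to the boundary. On bounded time intervals their $H^N$ norms are at most $C\|\varphi\|_{H^{N'}}$, with $N'=N'(N)$.*

The second fact is the progressing wave expansion [5, Ch. VI, §4]. Its leading amplitude is fixed on $\Gamma$ by the control and solves a linear homogeneous ODE along normal rays.

**Proposition 2.** *Let $y$ be an interior point off the cut locus of $\Gamma$, and $\gamma$ the nearest boundary point. Let $f=f_0\delta(t)$, with $f_0$ smooth and $f_0(\gamma)\neq0$. Near $(y,\tau(y))$,*
$$u^f=a_0\,\delta(t-\tau)+a_1\,1_{t>\tau},$$
*where $a_0(\cdot)$, $a_1(\cdot,\cdot)$ are smooth and $a_0(y)\ne0$.*

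A *surface current* is a distribution on $M\times\mathbb R$ that acts on a test state only through its trace $e_\theta$. A *free wave* is a distribution $u$ supported in $\Omega\times\mathbb R$ for which $Lu$ (or $L'u$) is a surface current. For example, a solution with $e_\theta=0$, extended by zero, satisfies $Lu=(\nu\wedge h\,\delta_\Gamma,0,0)$.

Let $e^{t\mathcal A}$ be the group defined by $L$. Let $G(x,y,t)$, $t\in\mathbb R$, be the kernel of $e^{t\mathcal A}\mathsf E^{-1}$, extended by zero. Here $x$ is the source point and $y$ the receiver. It is a free wave for $L'$ in $x$ and for $L$ in $y$. It vanishes for $|t|<d(x,y)$.

Extend a control $f$ smoothly into $\Omega$ and apply Duhamel's formula. This shows that for $t>0$
$$-L'_xG\ \text{ is the kernel of }f\mapsto u^f,\qquad L_yL'_xG\ \text{ is the kernel of }R. \tag{2.1}$$

The symbol $\mathsf m(\zeta)$ of $\mathsf E^{-1}\mathcal M$ satisfies $\mathsf m^3=(\zeta\cdot\zeta)\mathsf m$. Therefore
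$$(\lambda^2+\lambda\mathsf m+\mathsf m^2-\zeta\cdot\zeta)(\lambda-\mathsf m)=\lambda(\lambda^2-\zeta\cdot\zeta).$$
So in local frames $Lu=f$ implies
$$\partial_t\Box u+Qu=\widetilde Qf,\qquad \Box=\partial_t^2-\Delta_g. \tag{2.2}$$
Here $Q,\widetilde Q$ are second order operators with time-independent matrix coefficients. The same holds for $L'$.

### 2.2 Indicators

Let $\mathcal X$ be $M$ or a product of two such manifolds. A *family* is a sequence $u=(u_n)$ of distributions such that, for some $C,N$ and all large $n$,
$$\|u_n\|_{H^{-N}(\mathcal X\times(t-1,t+1))}\le Ce^{C(n+|t|)}. \tag{2.3}$$
It may depend on further parameters, in which case all estimates are uniform in them. A *filter* is an operator
$$P_{J,s}u_n=(n^{-1}\partial_t)^{J(n)}e^{s\partial_t^2/2n}u_n,\qquad J(n)=o(n).$$
The derivatives suppress the non-propagating modes, such as charge relaxation.

The *indicator* $\Theta_u(w)$ is the infimum of those $c$ for which there are $J$, $N$ and a neighborhood $O$ of $w=(x,t,s)$ with
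$$\|P_{J,s}u_n\|_{H^{-N}(O)}\le e^{cn}\qquad\text{for large }n.$$
It is upper semicontinuous, differential operators do not increase it, and $\Theta_{u+v}\le\max(\Theta_u,\Theta_v)$.

By Cauchy's inequality, the kernel of $P_{J,s}$ and any fixed derivative of it are bounded by $\exp(-nt^2/2s+o(n)(1+|t|))$. Splitting off a narrow Gaussian and using (2.3), we see that $J$ may always be increased, and that the estimates may be taken pointwise in $t,s$. Thus one pair $J,N$ serves a compact set. We also get $\Theta_{P_{J,s'}u}(\cdot,s)=\Theta_u(\cdot,s+s')$ and
$$\Theta_u(x,t,s+s')\le\sup_{t'}\Big(\Theta_u(x,t',s)-\frac{(t-t')^2}{2s'}\Big). \tag{2.4}$$
Since $N$ is free, we may use Hilbert tensor product norms on products.

Define
$$\Theta_u^m(x,t,s)=m\Theta_u(x,t,ms),\qquad \Phi_u(x,t)=\limsup_{s\to\infty,\ (x',t')\to(x,t)}s\,\Theta_u(x',t',s).$$
Then $\Phi_u/s$ is the upper limit of $\Theta^m_u$ as $m\to\infty$, and filters do not change $\Phi_u$. We write $u\approx v$ where $\Phi_{u-v}=-\infty$. A family independent of $n$ has $\Phi_u\le0$, and $\Phi_u<0$ off its support.

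### 2.3 Maximum principle

**Lemma 7.** *Choose some of the factors of $\mathcal X$, possibly none. In each chosen factor let $L_iu=f_i$, where $L_i$ is of the form $L$ or $L'$. With the other variables frozen, $\Theta_u$ is a subsolution above $\max_i\Theta_{f_i}$. Consequently, where $\Phi_u<\infty$, it is a subsolution above $\max_i\Phi_{f_i}$.*

**Proof.** Suppose that the condition fails for $\Psi$ at $w_0$. Failure is an open condition. So we may assume that $\Psi$ is smooth, $\Psi(w_0)=\Theta_u(w_0)$, and $\Theta_u<\Psi$ in a punctured neighborhood of $w_0$. Also $\Theta_{f_i}<\Psi$ near $w_0$. Cut off the frozen variables to a small enough neighborhood, and regard $u$ as having values in a negative Sobolev space of these variables.

Put $\hbar=1/n$ and $v=P_{J,s}u_n$, with $J$ large enough for the bounds just mentioned. Let $J'=[n/\sqrt{\log n}]$ and
$$v_j=\hbar^{(J'-j)/4}(\hbar\partial_t)^jv,\qquad 0\le j\le J'.$$
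Each $v_j$ solves $(\hbar\partial_s-\frac12\hbar^2\partial_t^2)v_j=0$. By (2.2), for $j\ge1$,
$$\hbar^2\Box_iv_j=-\hbar^{3/4}\,\hbar^2Q_iv_{j-1}+(\text{terms in }f_i). \tag{2.5}$$
The component $v_0$ decays faster than any exponential in $n$.

Conjugate the scalar operators $\hbar\partial_s-\frac12\hbar^2\partial_t^2$ and $-\frac12\hbar^2\Box_i$ by $e^{-\Psi/\hbar}$. Their principal symbols are
$$p_0=\sigma-\lambda^2/2,\qquad p_i=(\zeta_i\cdot\zeta_i-\lambda^2)/2,$$
evaluated at $d\Psi+i\xi$. They belong to the class $S(\mathfrak m)$, where $\mathfrak m=|\xi_x|^2+\xi_t^2+\langle\xi_s\rangle$. For large $\xi$ we have $\sum|p_i|\ge c\,\mathfrak m$. Multiply the conjugated operators by $\mathfrak m(\hbar D)^{-N-1}$ on the left and by $\mathfrak m(\hbar D)^N$ on the right. Call the results $A_i$.

Use normal coordinates at $w_0$. At a common zero of the $p_i$ over $w_0$, and for $A=\sum c_iA_i$, the principal symbol of $\hbar^{-1}[A^*,A]$ is
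$$-2\,\mathfrak m^{-2}\,\Psi''\Big[\sum c_iH_i\Big].$$
By assumption it is positive for suitable $c_i$. Cover the compact set of common zeros by finitely many microlocal cutoffs $\chi_l$, with corresponding combinations $A^{(l)}$. Sum the inequalities
$$\|A^{(l)}\chi_lz\|^2\ge([A^{(l)*},A^{(l)}]\chi_lz,\chi_lz),$$
and add a large multiple of $\hbar\sum\|A_iz\|^2$ to both sides. The right side is now $\hbar$ times a form whose principal symbol is bounded below by a positive constant over a neighborhood of $w_0$. Gårding's inequality [16, Ch. 4] gives
$$\hbar^{1/2}\|z\|\le C\sum\|A_iz\|$$
for small $\hbar$, whenever $\mathfrak m(\hbar D)^Nz$ is supported near $w_0$. This scalar estimate extends to Hilbert-valued $z$.

Apply it to $z=\mathfrak m(\hbar D)^{-N}\chi e^{-\Psi/\hbar}(v_1,\dots,v_{J'})$, where $\chi=1$ near $w_0$ and $N$ is large. The coupling in (2.5) contributes $O(\hbar^{3/4})\|z\|$ and is absorbed. The terms containing $v_0$, $f_i$ or derivatives of $\chi$ are exponentially small. Hence so is $z$. Its last component shows that $\Theta_u(w_0)<\Psi(w_0)$, a contradiction. $\square$

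### 2.4 Locality and observation

In this subsection a family may depend on a second, frozen, space variable.

**Lemma 8.** *If $u$ is a family of free waves, then*
$$\Theta_u(x,t,s)\le\max\{\Theta_u(x',t',s):d(x,x')\le|t-t'|\}\quad\text{for every fixed }t'. \tag{2.6}$$
*The same holds for $\Phi_u$. For $\Phi_u$ it suffices that $u$ is supported in $\Omega\times\mathbb R$ and $Lu$ is a surface current plus $f$, with $f\approx0$ on the cone between $(x,t)$ and time $t'$.*

**Proof.** Let $\varphi$ be a test state supported near $(x,t)$. Solve $L^\top z=\varphi$ in $\Omega$ with $e_\theta=0$, so that $z$ vanishes on the side of $t$ away from $t'$. Cut $z$ off near $t'$ by $\chi(t)$. Surface currents annihilate $\chi z$, so
$$\langle u,\varphi\rangle=\langle f,\chi z\rangle-\langle u,[L^\top,\chi]z\rangle.$$
Apply this to $P_{J,s}u_n$ and use Proposition 1. $\square$

The next lemma uses observations at positive times only.

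**Lemma 9.** *Let $z_1\ne z_2$ lie at distance $l\le\eta$ from $x_0$, and let $\varepsilon>0$. For every sufficiently small $\beta>0$ the following holds. Let $\Phi\le0$ be a subsolution on $M\times\mathbb R$ satisfying (2.6). Suppose that*

- *$\Phi(x,0)<0$ for $d(x,x_0)>\beta$;*
- *for $\beta<t<l+\varepsilon$, the floor and $\Phi(z_i,t)$ are negative.*

*Then $\Phi<0$ everywhere.*

**Proof.** By (2.6), $\Phi<0$ for $d(x,x_0)>|t|+\beta$. So the floor may be taken negative for $3\beta-d(x,x_0)<t<l+\varepsilon$, and $\Phi(z_i,t)<0$ for $3\beta-l<t<l+\varepsilon$. Lemma 2 gives $\Phi<0$ on the double cones
$$3\beta-l+d(x,z_i)<t<l+\varepsilon-d(x,z_i).$$
Put $t_1=\varepsilon/3$. A broken geodesic is not minimizing, so $\min_id(x,z_i)<l+t_1$ on $\overline B(x_0,t_1)$. For small $\beta$ the double cones therefore cover $\overline B(x_0,t_1+\beta)\times\{t_1\}$. Thus $\Phi(\cdot,t_1)<0$, and (2.6) finishes the proof. $\square$

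**Corollary 2.** *Fix these data, neighborhoods of $z_1,z_2$, and $s_0>0$. There are $\vartheta>0$ and $s_1>s_0$ with the following property. Let $u$ be a family of free waves, $m>0$ and $c\in\mathbb R$. Suppose that at $s=s_0$:*

- *$\Theta_u^m\le c$ for $t=0$, and $\Theta_u^m\le c-1$ for $t=0$, $d(x,x_0)\ge\beta/2$;*
- *for $\beta/2\le t\le l+\varepsilon$, we have $\Theta^m_{Lu}\le c-1$ everywhere and $\Theta_u^m\le c-1$ in the two neighborhoods.*

*Then $\Theta_u^m\le c-\vartheta$ for all $x,t$ and $s\ge s_1$.*

**Proof.** Let $\overline\Theta$ be the upper envelope of all such $\Theta^m_u-c$, and treat the floors likewise. By (2.4) and (2.6), the upper limit of $s\overline\Theta$ as $s\to\infty$ satisfies the hypotheses of Lemma 9. Hence $\overline\Theta(\cdot,0,s_1)\le-\vartheta$ for some $s_1,\vartheta$. Apply (2.6) and (2.4) again. $\square$

### 2.5 Wave fronts

Filters do not remove true wave fronts.

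**Lemma 10.** *For $y,\gamma$ as in Proposition 2, we have $\Phi_{L'_xG}(\gamma,y,\tau(y))=0$.*

**Proof.** Suppose not, and take $f_0$ supported near $\gamma$. By (2.1), for some $s,N$ and $J\to\infty$, the family $P_{J,s}u^f$ is exponentially small in $H^{-N}$ near $(y,\tau(y))$.

Let $\varphi$ be the kernel of $P_{J,s}$, so that $|\widehat\varphi(\xi)|=|\xi/n|^Je^{-s\xi^2/2n}$. In the $L_2$ norm, $\|\varphi\|\ge e^{-o(n)}$ and $\|\varphi'\|\le n\|\varphi\|$, while the primitive of $\varphi$ has norm $o(\|\varphi\|)$. Moreover, $\varphi$ is exponentially small away from $t=0$.

By Proposition 2, a localization of $P_{J,s}u^f$ therefore has $L_2$ norm at least $c\|\varphi\|$ and $H^1$ norm at most $Cn\|\varphi\|$. By interpolation its $H^{-N}$ norm is at least $c'n^{-N}\|\varphi\|$, a contradiction. $\square$

## 3. Inverse problem

### 3.1 Mixed kernels

Assume that $R_1^{2T}=R_2^{2T}$. Put
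$$S_1=L_{1,y}G_1,\qquad S_2=L'_{2,x}G_2.$$
These are surface currents in $y$ and in $x$, respectively. Since $\Gamma$ is common, both can be regarded as distributions on $M_1\times M_2\times\mathbb R$.

From now on $x\in M_1$, $y\in M_2$, $L'=L'_{1,x}$ and $L=L_{2,y}$. The operators $L,L'$ commute. By (2.1) and the finite speed of propagation,
$$L'S_1-LS_2=0\qquad\text{for }-\min_jd_j(x,y)<t<2T,\quad x,y\in\Gamma. \tag{3.1}$$

A *pair of depth $l\ge0$* consists of two families $K_1,K_2$ supported in $\Omega_1\times\Omega_2\times\mathbb R$. We require that $K_1$ is a free wave in $x$, that $K_2$ is a free wave in $y$, and that for some filter $P$ and constant $C$
$$
\begin{aligned}
LK_1&\approx PS_1,&\Phi_1&:=\Phi_{K_1}\le C&&\text{for }\tau_2(y)<l,\\
L'K_2&\approx PS_2,&\Phi_2&:=\Phi_{K_2}\le C&&\text{for }\tau_1(x)<l.
\end{aligned}
$$
Put $D=K_1-K_2$. The pair is *regular* if $C=0$ and $\Phi_D(x,y,0)<0$ for $\tau_1(x),\tau_2(y)<l$. The zero pair is regular of depth $0$.

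Pairs are unique in the following sense. For another pair $\widetilde K_j$ with filter $\widetilde P$, we have $\widetilde PK_j\approx P\widetilde K_j$ up to the smaller depth. Indeed, this is trivial outside $\Omega_1\times\Omega_2$, and Corollary 1(b) with (1.1) carries it across each level set of the eikonal. So $\Phi_1,\Phi_2,\Phi_D$ do not depend on the pair.

### 3.2 Isometry

**Lemma 11.** *Suppose there is a regular pair of depth $l\in(0,T)$. Then, for $\tau_1(x),\tau_2(y)<l$,*
$$\Phi_D<0\qquad\text{if }0\le t<2T-\tau_1(x)-\tau_2(y). \tag{3.2}$$
*There is an isometry $\iota:\Omega_1^l\to\Omega_2^l$ fixing $\Gamma$ such that*
$$
\begin{aligned}
\Phi_1&\le-\tfrac12\big(d_1(x,\iota^{-1}y)-|t|\big)_+^2&&(y\in\Omega_2^l),\\
\Phi_2&\le-\tfrac12\big(d_2(\iota x,y)-|t|\big)_+^2&&(x\in\Omega_1^l).
\end{aligned}\tag{3.3}
$$
*Moreover, $d_1(x,x')=d_2(\iota x,\iota x')$ if one of these is less than $\min(\eta,\tau_1(x),2T-2l)$.*

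**Proof.** The family $\Sigma=LK_2-PS_1\approx-LD$ is supported in $y\in\Gamma$, and $L'\Sigma\approx P(LS_2-L'S_1)$. Both $\Phi_\Sigma$ and $\Phi_D$ are negative at $t=0$. So in applying Lemma 2 we may replace them by $-\infty$ for $t<0$.

Apply that lemma along normal rays, starting just outside the manifold. In $x$, it gives $\Phi_\Sigma<0$ for $0\le t<2T-\tau_1(x)$, by (3.1). In $y$, it then gives (3.2).

Next, let $\Phi_1(x,y,0)=0$ with $y\in\Omega_2^l$, and let $\gamma\in\Gamma$ be nearest to $y$. The floor $\Phi_{S_1}(x,\gamma,t)$ is negative for $|t|<d_1(x,\gamma)$. Lemma 2 therefore forces
$$\tau_1(x)\le d_1(x,\gamma)\le\tau_2(y).$$
By regularity $\Phi_2(x,y,0)=0$, and the symmetric argument gives $\tau_2(y)\le\tau_1(x)$. Hence $x$ is the point at distance $\tau_2(y)$ on the inward normal geodesic from $\gamma$. Thus the common zero set of $\Phi_1,\Phi_2$ at $t=0$ is the graph of an injection $\iota$ preserving the eikonal.

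If $y$ is interior and off the cut locus, Lemma 10 gives $\Phi_2(\gamma,y,\tau_2(y))=0$. By (3.2) the same holds for $\Phi_1$. By (2.6), $y$ is in the range of $\iota$. Such $y$ are dense and the graph is closed. With the symmetric statement, this shows that $\iota$ is a homeomorphism $\Omega_1^l\to\Omega_2^l$. Now (2.6) and Lemma 1 give (3.3).

Finally, suppose that $l'=d_2(\iota x,\iota x')$ is below the stated threshold and $l'<d_1(x,x')$. By (3.2) and (3.3), for some $\varepsilon>0$ and all $z$ near $\iota x'$,
$$\Phi_2(x,z,t)<0\qquad\text{for }0\le t<l'+\varepsilon.$$
The floor of $\Phi_2(x,\cdot,\cdot)$ lives on $\Gamma$ and is negative for $|t|<\tau_1(x)$. Lemma 9 gives $\Phi_2(x,\iota x,0)<0$, which is false. The opposite inequality is excluded in the same way.

So $\iota$ preserves distances locally, and is a smooth isometry in the interior by the Myers–Steenrod theorem. Near $\Gamma$ it is the identity in semigeodesic coordinates. $\square$

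Let $l_*$ be the supremum of the depths of regular pairs. To prove Theorem 1 it suffices to show that $l_*\ge T$. **Assume that $l_*<T$.** Put
$$a=\tau_1-l_*,\qquad b=\tau_2-l_*,$$
and decrease $\eta$ so that $3\eta<2T-2l_*$.

By Lemma 11, $\iota$ extends to a homeomorphism $\{0\le\tau_1\le l_*\}\to\{0\le\tau_2\le l_*\}$. If $l_*=0$, we take the identity of $\Gamma$. In both cases, uniformly near $\{a=0\}$,
$$d_2(\iota x,\iota x')/d_1(x,x')\to1\qquad\text{as }d_1(x,x')\to0. \tag{3.4}$$

### 3.3 Extension

**Lemma 12.** *There is a pair of depth $l_*+\delta$ for some $\delta>0$.*

**Proof.** We construct $K_1$. The construction of $K_2$ is symmetric, and the two filters are equalized by applying each to the other kernel.

**Step 1: constants.** For each $x_0$ with $0\le\tau_1(x_0)\le l_*$, choose $z_1\ne z_2$ in $\{a<-\eta/2\}$ at distance $\eta$ from $x_0$. Take $\beta\le\eta$ from Lemma 9, with $\varepsilon=\eta$. Finitely many balls $B(x_0,\beta/4)$ cover all such points.

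Choose $\varsigma$ much smaller than all their $\beta$, and so small that each set $\iota^{-1}B(y,2\varsigma)$ lies in one of these balls. This assigns a pair $(x_0,\beta)$ to each $y$. Put $s_0=\varsigma^2/16$. Take $\vartheta\le1$ and $s_1$ from Corollary 2, valid for all the balls. From now on $\varepsilon=\vartheta/5$.

**Step 2: a continuation operator.** For $\chi_2\in C_c^\infty(\{b<0\})$ put $O_yu=(\chi_2u,Lu)$. Fix $m,N$ and $y_i$ with $b(y_i)\le0$. Consider all $u_n$ supported in $\Omega_2\times\mathbb R$ with
$$\|u_n\|_{H^{-N}}\le1,\qquad \|O_yu_n\|_i\le e^{-n/m},$$
where $\|\cdot\|_i$ is the norm of $H^{-N-1}(B(y_i,\varsigma)\times(-\varsigma,\varsigma))$. They form a family with $\Theta_u^m\le0$, and with $\Theta^m_{O_yu}\le-1$ near $(y_i,0,s_0)$.

If $\chi_2=1$ on a large enough compact set, then $\Theta_u^m(\cdot,0,s_0)<\varepsilon-1$ near $y_i$. This is clear for $b(y_i)<0$, and follows from Lemma 3 for $b(y_i)=0$. The compact set and the neighborhood do not depend on $m,N$.

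Choose finitely many $y_i$, one $\chi_2$, and cutoffs $\psi_i$ supported in these neighborhoods with $\sum\psi_i=1$ near $\{b\le\delta\}$. By homogeneity, for some $J,N'$ and all large $n$,
$$\|\psi_iP_{J,ms_0}u|_{t=0}\|_{H^{-N'}}\le e^{\varepsilon n/m}\big(\|O_yu\|_i+e^{-n/m}\|u\|_{H^{-N}}\big).$$
So the operator on the left factors through $u\mapsto(O_yu,e^{-n/m}u)$. Extend the factor by zero on the orthogonal complement of the range. We obtain
$$\psi_iP_{J,ms_0}u|_{t=0}=Z_iO_yu+Z_i'u,\qquad \|Z_i\|\le2e^{\varepsilon n/m},\quad\|Z_i'\|\le2e^{(\varepsilon-1)n/m}. \tag{3.5}$$
The values of $Z_i$ are supported in $\Omega_2\cap{\rm supp}\,\psi_i$. Define $(ZF)(t)=\sum_iZ_iF(t+\cdot)$. This operator commutes with filters and with all operations in $x$.

**Step 3: approximate kernels.** Take $\chi_1\in C_c^\infty(\{a<0\})$ equal to $1$ on $\{a\le-\eta/2\}$, and put $O_x=(\chi_1,L')$. Take a regular pair whose depth covers the supports of $\chi_1,\chi_2$, and put
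$$A_1=(\chi_2K_1,PS_1),\qquad A_2=(\chi_1K_2,PS_2).$$
Then $A_1$ is a free wave in $x$, and $\Phi_{A_j}$ obey (3.3).

The four components of $O_xA_1-O_yA_2$ are
$$\chi_1\chi_2D,\quad \chi_1(PS_1-LK_2),\quad\chi_2(L'K_1-PS_2),\quad P(L'S_1-LS_2).$$
If $l_*=0$, the first three vanish. Otherwise the middle two are supported on $y\in\Gamma$ and $x\in\Gamma$, where they are $\approx\chi_1LD$ and $\approx\chi_2L'D$. So (3.1), (3.2) and Lemma 1 give
$$\Phi_{O_xA_1-O_yA_2}\le-\tfrac12\min(t,3\eta-t)^2,\qquad 0<t<3\eta. \tag{3.6}$$

Let $m$ be a large power of $2$. For the estimates below only a bounded time interval, depending on $m$, matters: by (2.3), the Gaussians suppress the rest to any prescribed exponential order. Choose $J,N$ so that on this interval $P_{J,ms_0}A_j$ have $H^{-N}$ norms at most $e^{\varepsilon n/m}$. This is possible by $\Phi_{A_j}\le0$ and (2.6). Take $Z$ for these $m,N$, and put
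$$U^m=ZP_{J,ms_0}A_1.$$
This is a family of free waves in $x$.

Countably many orders $o(n)$ are eventually dominated by a single one. After applying the missing derivatives, we may therefore assume that the filter here and the filter in (3.5) compose to $P^m=P_{J,2ms_0}$, with one $J$ for all $m$.

For large $m$, $b(y)<\delta$ and $s\le4s_0$, we have
$$
\begin{aligned}
\Theta^m_{U^m}&\le2\varepsilon&&\text{for }t=0,\\
\Theta^m_{U^m}&\le2\varepsilon-1&&\text{for }t=0,\ d_1(x,x_0)\ge\beta/2,\\
\Theta^m_{O_xU^m-P^mA_2}&\le2\varepsilon-1&&\text{for }\beta/2\le t\le2\eta.
\end{aligned}\tag{3.7}
$$
The first line follows from the bound on $Z_i$. The second follows from (3.3), because $Z$ enlarges supports by at most $2\varsigma$ and $\beta^2/s_0$ is large. For the third, use (3.6) to replace $O_xA_1$ by $O_yA_2$, and apply (3.5) to $P_{J,ms_0}A_2$. Here $J,N$ are taken large enough to realize (3.3) and (3.6) on the compact sets involved.

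**Step 4: comparison of scales.** The families
$$F^m=LU^m-P^mPS_1,\qquad \Delta^m=P_{0,2ms_0}U^m-U^{2m}$$
are free waves in $x$. By (3.3), (3.6) and (3.7), Corollary 2 applies to $\Theta^m_{F^m}$ with $c=2\varepsilon$, and to $\Theta^{2m}_{\Delta^m}$ with $c=4\varepsilon$. Hence both are at most $-\varepsilon$ for $s\ge s_1$ and $b(y)<\delta$.

Fix a large $m_0$, and take $U^{m_0}$ as the new $K_1$. We have just shown that $F^{m_0}\approx0$. For $m\ge m_0$, the family $P_{0,2(m-m_0)s_0}U^{m_0}$ is the sum of $U^m$ and of Gaussian smoothings of $\Delta^{m_0},\dots,\Delta^{m/2}$. Therefore, by (2.4), (2.6) and (3.7),
$$\Theta_{U^{m_0}}\le2\varepsilon/m\qquad\text{for }s\ge m(s_1+2s_0).$$
This bounds $\Phi_{U^{m_0}}$ from above. $\square$

### 3.4 Growth in the new layer

Take the pair of Lemma 12, and let $\varrho_j=\sqrt{2\max(\Phi_j,0)}$. Put
$$\rho_1(\ell)=\sup_{b(y)\le\ell}\varrho_1,\qquad\rho_2(\ell)=\sup_{a(x)\le\ell}\varrho_2.$$
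By uniqueness of pairs and Corollary 1(a), the bounds (3.3) hold up to $b=0$ and $a=0$ inclusive. The floors $\Phi_{S_j}$ obey the same bounds. Lemma 5 gives $\rho_j(\ell)\le C\ell$.

**Lemma 13.** *We have $\rho_j(\ell)=o(\ell)$ as $\ell\to0$.*

**Proof.** Take $j=1$. We first draw two conclusions from Corollary 1(c).

Let $y$ be near a point $y^*$ with $b(y^*)=0$, and put $r=d_2(y,y^*)/\delta_0$. If $d_1(x,\iota^{-1}y^*)>2r$, then (3.3) and (3.4) give $\Phi_1(x,y,0)<0$. With (2.6), this yields
$$\Phi_1(x,y,t)\ge0\ \Longrightarrow\ d_1(x,\iota^{-1}y^*)\le|t|+Cd_2(y,y^*). \tag{3.8}$$

Next, $\Phi_1$ is a subsolution above $0$ in $(x,y)$ jointly, where $|a|,|b|$ and $t>0$ are small and $b<\delta_0t$. For $l_*>0$ this is Lemma 7, since we are away from $\Gamma$. For $l_*=0$ put
$$\Sigma'=L'K_1-PS_2,\qquad\text{so that}\quad L\Sigma'\approx P(L'S_1-LS_2). \tag{3.9}$$
By (3.1) and Corollary 1(c) with $r=t$, we have $\Phi_{\Sigma'}<0$ in this region. So $\Phi_{L'K_1}\le0$ there.

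Suppose that $c=\limsup\rho_1(\ell)/\ell>0$. Choose $y_j$ with $b_j=b(y_j)\to0$ and $\sup_{x,t}\varrho_1(x,y_j,t)/b_j\to c$. By (2.6), this supremum is attained at time $t_1b_j$, where $t_1=3/\delta_0$.

Let $y_j^*$ be the point with $b=0$ on a normal ray of $y_j$. Dilate by $1/b_j$ in normal coordinates at $\iota^{-1}y_j^*$ and $y_j^*$, so that $y_j$ becomes $(0,0,1)$. By (3.4), after passing to a subsequence and changing the frame in $x$, the dilated $\iota$ tends to the identity. By (1.1) and (3.8), the upper limit is a Euclidean function whose positive part satisfies
$$\varrho\le c(y_3)_+,\qquad\varrho>0\ \Longrightarrow\ |x-y|\le|t|+Cy_3.$$
It is a joint subsolution above $0$ for $y_3<\delta_0t$, $t>0$. The contact set
$$F=\{(x,y):0<y_3<2,\ \varrho(x,y,t_1)=cy_3\}$$
contains a point with $y=(0,0,1)$, and $x-y$ is bounded on it.

Write $y'=(y_1,y_2,0)$ and put
$$\phi=\sin(\pi y_3/2)\,e^{\Lambda|x-y'|^2}-|y'|^2.$$
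It attains a maximum $\ge1$ on $F$, at a point $z^0$. Test with
$$\psi=cy_3-\mu\big(\phi-|(x,y)-z^0|^4\big)+\sqrt\mu\,(t-t_1)^2.$$
As $\mu\to0$, the function $\varrho-\psi$ has local maxima tending to $(z^0,t_1)$, and $d\psi\to c\,dy_3$ at them.

In Lemma 4 take the combination of the two vectors (1.4) that has no $\partial_t$ component. In the limit we get $\phi''[H]\le0$ at $z^0$, where
$$H=c\,\partial_{y_3}+i\big(\xi'\cdot\nabla_y-(1+c^2)\,\xi\cdot\nabla_x\big),\qquad|\xi|=1,\quad|\xi'|^2=1+c^2,\quad\xi_3'=0.$$
The vector ${\rm Im}\,H$ moves $x-y'$ with speed at least $c_1=1+c^2-\sqrt{1+c^2}>0$. So for large $\Lambda$,
$$\phi''[H]\ge2\Lambda c_1^2-\pi^2c^2/4-2(1+c^2)>0,$$
a contradiction. $\square$

**Lemma 14.** *There is $\delta'\in(0,\delta)$ such that $\Phi_D(x,y,0)<0$ for $a(x),b(y)<\delta'$.*

**Proof.** By semicontinuity it suffices to treat $a,b\le0$. By (3.2) and (3.3), only the points $(x_0,\iota x_0)$ with $a(x_0)=0$ remain.

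Dilate about such a point and take upper limits. By (1.1) and (3.4), coordinates can be chosen so that $\iota$ tends to the identity, and $\{a<0\}$, $\{b<0\}$ contain in the limit the half-spaces $\{x_3<0\}$, $\{y_3<0\}$. By Lemma 13, the limits of $\Phi_D$ and $\Phi_{\Sigma'}$ are nonpositive. Put
$$\mathcal N=\{t>-|x'-y'|\}.$$

We use the following observation. Freeze $x$, and consider a nonpositive subsolution in $y$ on $\mathcal N$ with a negative floor. If it is negative for $y_3<0$, then it is negative for all $y$. To see this, apply Lemma 2 to the segment from $y'+\Lambda\omega-(0,0,1)$ to $y$. Here $\omega$ is a horizontal unit vector in the direction of $y'-x'$, arbitrary if $y'=x'$. For large $\Lambda$ the set $\Delta$ lies in $\mathcal N$. The same holds with $x,y$ interchanged.

Let $l_*>0$. By (3.2), (3.3) and Lemma 1, the limit of $\Phi_D$ is negative on $\mathcal N\cap\{x_3,y_3<0\}$, and its floors are $-\infty$. Apply the observation in $y$, and then in $x$.

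Let $l_*=0$. Apply the observation first to $\Sigma'$ in $y$, using (3.1) and (3.9). Then apply it to $D$ in $x$, using $L'D\approx\Sigma'$.

In both cases the limit of $\Phi_D$ is negative for $t>0$. So for small $r>0$ we have $\Phi_D(x,\iota x_0,r)<0$ whenever $d_1(x,x_0)\le r$. Lemma 8 gives $\Phi_D(x_0,\iota x_0,0)<0$. $\square$

### 3.5 Determination of $\Omega^T$

**Proof of Theorem 1.** Put $\rho=\max(\rho_1,\rho_2)$. Take constants in Lemma 6 that serve both manifolds. We claim that, for small $\ell,r>0$,
$$\rho(\ell+C_*r)\le r\ \Longrightarrow\ \rho(\ell)\le\theta r. \tag{3.10}$$
By symmetry and (2.6), it suffices to bound $\varrho_1(x,y,0)$ for $0<\ell':=b(y)\le\ell$. There are two cases.

- If $a(x)\ge\ell'$, then by (3.3) Lemma 6 applies to $\Phi_1(x,\cdot,\cdot)$, with parameters $\ell',r$.
- If $a(x)<\ell'$, then $\varrho_1(x,y,0)=\varrho_2(x,y,0)$ by Lemma 14. Lemma 6 applies to $\Phi_2(\cdot,y,\cdot)$, with the same parameters.

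This proves (3.10).

By Lemma 13, we can choose a small $\ell_0>0$ with
$$\rho(\ell_0)\le r_0:=(1-\theta)\ell_0/2C_*.$$
Put $\ell_{j+1}=\ell_j-C_*\theta^jr_0$. Then $\ell_j>\ell_0/2$, and (3.10) gives $\rho(\ell_j)\le\theta^jr_0$. Hence $\rho(\ell_0/2)=0$. Together with Lemma 14, this says that our pair is regular of depth $l_*+\ell_0/2$, contrary to the definition of $l_*$.

Thus $l_*\ge T$. The isometries of Lemma 11 for $l<T$ agree with each other, and they define an isometry $\Omega_1^T\to\Omega_2^T$. $\square$

### 3.6 Material parameters

**Proof of Theorem 2.** Take $\varphi(x_3)\in C_c^\infty(0,1)$, $\varphi\not\equiv0$, and a constant $\sigma>\max|\varphi'|$. Consider
$$
\begin{aligned}
(\partial_t+\sigma)e-\varphi'\,(e_3-p_1,\,0,\,e_1)&={\rm curl}\,h,&(\partial_t+\sigma)p_1&=\varphi'e_1,\\
(\partial_t+\sigma)h-\varphi'\,(h_3-p_2,\,0,\,h_1)&=-{\rm curl}\,e,&(\partial_t+\sigma)p_2&=\varphi'h_1.
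\end{aligned}
$$
This system has the form (0.1), with $\mathsf B+\mathsf B^\top>0$.

Take the Laplace transform with a real parameter $\lambda>0$, put $\mu=\lambda+\sigma$, and eliminate $p$. We get
$$\mu\,\mathcal E\hat e={\rm curl}\,\hat h,\qquad\mu\,\mathcal E\hat h=-{\rm curl}\,\hat e,\qquad\mathcal E=(DF)^{-1}(DF)^{-\top},$$
where $F(x)=(x_1+\varphi(x_3)/\mu,\,x_2,\,x_3)$. This is the pull-back by $F$ of the system with $\varphi=0$.

The diffeomorphism $F$ is the identity near the boundary. So the two responses to any control have equal Laplace transforms for all $\lambda>0$, and hence coincide. $\square$

Finally, we note two limitations of Theorem 1. It uses the whole boundary, since Lemma 7 says nothing at a reflecting boundary where no data are given. It also requires a single wave-front metric, which enters through (2.2). We do not prove the corresponding statement for media whose instantaneous permittivity and permeability are independent tensors.
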